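\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wB}{\widehat{B}}

\begin{document}

\title[Selfinjective algebras without short cycles]{A short proof of the structure theorem for selfinjective algebras without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaworska-Pastuszak and Skowro\'nski which determines the selfinjective algebras, over an arbitrary field, having no short cycles of indecomposable modules. It uses neither deforming ideals nor any classification of selfinjective algebras, and it treats all Dynkin types at once.
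\end{abstract}

\maketitle

\section*{Introduction and the main result.}

We fix an arbitrary field $K$ and write $D=\Hom_K(-,K)$. Algebras are finite dimensional over $K$, basic and connected. Given an algebra $A$, we write $\mod A$ for its category of finite dimensional right modules, $\Gamma_A$ for its Auslander--Reiten quiver, and $\tau$ for the Auslander--Reiten translation. If $A$ is selfinjective, deleting the projective vertices of $\Gamma_A$ leaves the stable quiver $\Gamma_A^s$. Dynkin quivers are valued, so the types $\mathbb{B}_n$, $\mathbb{C}_n$, $\mathbb{F}_4$ and $\mathbb{G}_2$ are included. A \emph{tilted algebra of Dynkin type} is the endomorphism algebra of a multiplicity-free tilting module over a hereditary algebra whose valued quiver is Dynkin.

A \emph{short cycle} \cite{RSS} is a pair of nonzero nonisomorphisms $X\to Y\to X$ with $X$ and $Y$ indecomposable. The case $X=Y$ is allowed, so any nonzero noninvertible endomorphism of an indecomposable module gives a short cycle. Happel and Liu \cite{HL} proved that an algebra without short cycles is of finite representation type. For a nonsimple selfinjective algebra $A$ of finite representation type, Riedtmann \cite{Rd1} and Todorov \cite{T} proved that $\Gamma_A^s\cong\ZZ\Delta/G$, where $\Delta$ is a Dynkin quiver and $G$ is an infinite cyclic admissible group of automorphisms of $\ZZ\Delta$ (see \cite[Section IV.15]{SYI}).

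Our aim is a new proof of the following result of Jaworska-Pastuszak and Skowro\'nski \cite{JS}. The notation is recalled in Section 1.

\begin{main}
For a nonsimple selfinjective algebra $A$ over $K$, the following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
\item There are no short cycles in $\mod A$.
\item $A\cong\wB/(\varphi\nu_{\wB}^2)$ for a tilted algebra $B$ of Dynkin type and a strictly positive automorphism $\varphi$ of its repetitive category $\wB$.
\end{enumerate}
\end{main}

The word ``nonsimple'' is tacit in \cite{JS}. It is needed, since a division algebra satisfies (i) and not (ii).

The proof in \cite{JS} (see also the survey \cite[Section 6]{SY5}) has two main parts. First, $A$ is shown to be an orbit algebra by means of the Skowro\'nski--Yamagata theory of deforming ideals \cite{SY1,SY2,SY3}, with a separate argument for Nakayama algebras. The later theorem on hereditary stable slices \cite{SY4} also rests on that theory. Second, the exponent $2$ is found by going through the list of orbit algebras of Dynkin type, which comes from the classification of configurations \cite{BLR,Rd2,Rd3,YX}.

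We replace each part by an elementary lemma. Lemma \ref{length} implies that, in the absence of short cycles, all nonzero compositions of irreducible maps between two given modules have the same length. This length is a grading, and the covering of $A$ defined by it is seen directly to be a repetitive category. Lemma \ref{fixed} is a fixed point property of a graph attached to the projective modules, and it supplies the short cycles which force the exponent $2$. Apart from textbook facts, we use only the Happel--Liu and Riedtmann--Todorov theorems and the two classical results stated in Section 1.

Several ideas come from earlier work. The proof of Lemma \ref{length} refines the factorization through sectional successors in \cite[Lemma 3.2]{JS}, and short cycles of projective modules are the obstruction in \cite[Section 5]{JS} as well. Height functions on translation quivers go back to \cite{Rd1,BG}. Over an algebraically closed field, the recovery of a selfinjective category from the support of a section is due to \cite{BLR,HW}; see Bongartz \cite{Bo} for a simplified account. Our verification that $B$ is tilted follows the usual pattern, as in \cite[Proposition 3.5]{SY4}. The graph theoretic half of Lemma \ref{fixed} is a special case of the invariant clique theorem for dismantlable graphs (see \cite{HOP}), and a related fixed point theorem for algebras is in \cite{MP}.

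Section 1 recalls orbit algebras. In Section 2 we show that a selfinjective category with stable quiver $\ZZ\Delta$ is the repetitive category of a tilted algebra, and in Section 3 we decide which of its orbit algebras have short cycles. Section 4 constructs such a covering for any nonsimple selfinjective algebra without short cycles. The Theorem is deduced in Section 5. Our general references are \cite{ARS,SYI,SYII}.

\section{Orbit algebras of repetitive categories.}

Let $R$ be a locally bounded $K$-category; an algebra is regarded as such a category with finitely many objects. Modules are finite dimensional contravariant functors, and we identify an object $P$ of $R$ with the indecomposable projective module $R(-,P)$. The \emph{support} of a module $X$ is the set of objects $P$ with $\Hom_R(P,X)\neq0$. An automorphism $\alpha$ of $R$ acts on modules by $\alpha X=X\circ\alpha^{-1}$.

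The category $R$ is \emph{locally representation-finite} if each object lies in the support of only finitely many indecomposable modules. Every nonzero nonisomorphism between indecomposable modules is then a sum of compositions of irreducible maps between indecomposable modules. We call a path in $\Gamma_R$ \emph{nonzero} if it has length $0$ or if some choice of irreducible maps along it has nonzero composition. Sectional paths are nonzero \cite[Section VII.2]{ARS}.

The category $R$ is \emph{selfinjective} if its projective and injective modules coincide. Choosing isomorphisms $DR(P,-)\cong R(-,\nu P)$ then defines a \emph{Nakayama automorphism} $\nu$ of $R$, with isomorphisms
\begin{equation}\label{dual}
\Hom_R(X,\nu P)\cong D\Hom_R(P,X)
\end{equation}
natural in $X$ and $P$. As $\nu P$ is the injective envelope of the top of $P$, every automorphism of $R$ commutes with $\nu$ on objects. If $P$ is not simple, the only arrows of $\Gamma_R$ at $P$ are
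\begin{equation}\label{proj}
\rad P\longrightarrow P\longrightarrow P/\soc P=\tau^{-1}\rad P,
\end{equation}
and the two outer modules are not projective.

Let $B$ be an algebra with objects $P_1,\dots,P_n$. Its \emph{repetitive category} $\wB$ \cite{HW} has objects $e_{m,i}$, for $m\in\ZZ$ and $1\le i\le n$, and morphism spaces
\[
\wB(e_{m,i},e_{m,j})=B(P_i,P_j),\qquad \wB(e_{m,i},e_{m+1,j})=DB(P_j,P_i),
\]
all others being zero. Composition comes from the multiplication of $B$ and the bimodule structure of $DB$. The category $\wB$ is selfinjective, and the shift $\nu_{\wB}\colon e_{m,i}\mapsto e_{m+1,i}$ is a Nakayama automorphism. We call $m$ the \emph{level} of $e_{m,i}$. An automorphism of $\wB$ is \emph{strictly positive} if it lowers the level of no object and raises the level of some object.

An infinite cyclic group $(g)$ of automorphisms of $R$ is \emph{admissible} if it acts freely on the objects with finitely many orbits. The \emph{orbit algebra} $R/(g)$ has these orbits as objects, and the morphisms from the orbit of $P$ to that of $Q$ form the space $\bigoplus_kR(P,g^kQ)$. The \emph{push-down functor} $F\colon\mod R\to\mod R/(g)$ sends $X$ to the module whose value at the orbit of $P$ is $\bigoplus_kX(g^kP)$.

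The next theorem is Gabriel's \cite[Section 3]{G}. A choice of orbit representatives makes $R/(g)$ a $\ZZ$-graded algebra whose graded modules are the $R$-modules. In that language the theorem is due to Gordon and Green \cite{GG1,GG2}, who work with artin algebras, and so over any field.

\begin{thm}\label{cover}
Let $(g)$ be admissible and $A=R/(g)$.
\begin{enumerate}[\upshape (i)]
\item $F$ is exact and faithful, and induces isomorphisms
\[
\bigoplus_{k\in\ZZ}\Hom_R(X,g^kY)\cong\Hom_A(FX,FY).
\]
A module $X$ is projective, or injective, if and only if $FX$ is.
\item $R$ is locally representation-finite if and only if $A$ is of finite representation type. In this case $F$ preserves indecomposable modules and almost split sequences, and induces an isomorphism $\Gamma_R/(g)\cong\Gamma_A$.
\end{enumerate}
\end{thm}

We say that a selfinjective category $R$ is \emph{of Dynkin type} if it is connected and locally representation-finite, and $\Gamma_R^s\cong\ZZ\Delta$ for a Dynkin quiver $\Delta$. The following result is from \cite{Ho,HW}. It also follows from Happel's equivalence between the stable category of $\wB$ and $D^b(\mod B)$ \cite{Ha}; see \cite[Section 2]{DI} for this argument over an arbitrary field.

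\begin{thm}\label{rep}
If $B$ is a tilted algebra of Dynkin type, then $\wB$ is a selfinjective category of Dynkin type.
\end{thm}

\section{Selfinjective categories of Dynkin type.}

Since a Dynkin quiver $\Delta$ is a tree, there is an integer valued function $h$ on the vertices of $\ZZ\Delta$ such that $h(y)=h(x)+1$ for each arrow $x\to y$, and $h(\tau x)=h(x)-2$ for each $x$. We call it the \emph{height}.

In this section and the next, $R$ is a selfinjective category of Dynkin type. It has no simple projective module, and we extend $h$ to $\Gamma_R$ by $h(P)=h(\rad P)+1$. By \eqref{proj}, every arrow of $\Gamma_R$ raises the height by $1$, and each height is taken by only finitely many vertices. As $\Gamma_R$ is connected, an automorphism $\alpha$ of $R$ changes all heights by the same integer $s(\alpha)$. We put
\[
L=s(\nu).
\]

\begin{lem}\label{height}
Let $f\colon X\to Y$ be a nonzero map between indecomposable $R$-modules.
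\begin{enumerate}[\upshape (i)]
\item $0\le h(Y)-h(X)\le L$, and $h(X)=h(Y)$ if and only if $f$ is an isomorphism.
\item If $h(X)\le k\le h(Y)$, then $\Hom_R(Z,Y)\ne0$ and $\Hom_R(X,Z)\ne0$ for some indecomposable module $Z$ of height $k$.
\end{enumerate}
Moreover, $L>0$.
\end{lem}

\begin{proof}
If $f$ is not an isomorphism, there is a nonzero path of positive length from $X$ to $Y$. This proves everything in (i) and (ii) except the upper bound. For that, take $P$ in the support of the image of $f$. Then $\Hom_R(P,X)\ne0$, and $\Hom_R(Y,\nu P)\neq0$ by \eqref{dual}. Hence $h(P)\le h(X)\le h(Y)\le h(P)+L$. Finally, a map $P\to\nu P$ with simple image is a nonzero nonisomorphism, so $L>0$.
\end{proof}

Let $B$ be the full subcategory of $R$ on the objects $P$ with $-L<h(P)\le0$. It has finitely many objects, say $P_1,\dots,P_n$.

\begin{prop}\label{isrep}
There is an isomorphism $\wB\to R$ which carries $\nu_{\wB}$ to $\nu$, and the objects of level $m$ to the objects $P$ with $(m-1)L<h(P)\le mL$.
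\end{prop}

\begin{proof}
Each object of $R$ equals $\nu^mP_i$ for exactly one pair $(m,i)$. By Lemma \ref{height}, $R(\nu^mP_i,\nu^rP_j)=0$ unless $r=m$ or $r=m+1$. Send $e_{m,i}$ to $\nu^mP_i$, and on morphisms use the linear isomorphisms
\[
B(P_i,P_j)\cong R(\nu^mP_i,\nu^mP_j),\qquad
DB(P_j,P_i)\cong R(P_i,\nu P_j)\cong R(\nu^mP_i,\nu^{m+1}P_j)
\]
given by $\nu^m$ and \eqref{dual}. Compositions of two morphisms of the first kind are clearly respected. Mixed compositions are respected because \eqref{dual} is natural in both variables. Two morphisms of the second kind compose to zero in both categories.
\end{proof}

\begin{prop}\label{tilted}
$B$ is a tilted algebra of Dynkin type.
\end{prop}

\begin{proof}
By Proposition \ref{isrep}, $B$ is connected. A nonzero composition in $R$ which starts and ends in $B$ stays in $B$, by Lemma \ref{height}. So $\mod B$ is the category of $R$-modules with support in $B$, and $\Ext^1_B=\Ext^1_R$ on this category. For a $B$-module $X$ we have the following.
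\begin{itemize}
\item[$(*)$] In $\mod R$, the indecomposable summands of the projective cover of $X$ lie in $B$ and have height $\le0$. Those of the injective envelope of $X$ lie in $\nu B$ and have height $\ge1$.
\end{itemize}
In particular, no nonzero $B$-module is projective over $R$.

For $i=0,1$, let $M_i$ be the direct sum of the nonprojective indecomposable $R$-modules of height $i$, and put $M=M_0\oplus M_1$. If $P$ is in the support of an indecomposable summand $X$ of $M$, there are nonzero nonisomorphisms $P\to X\to\nu P$. Thus $h(P)<h(X)<h(P)+L$, and $P$ lies in $B$. Therefore $M$ is the direct sum of all indecomposable $B$-modules of heights $0$ and $1$.

By Lemma \ref{height}, both algebras $\End_R(M_i)$ are semisimple and $\Hom_R(M_1,M_0)=0$. So $H=\End_B(M)$ is a triangular $2\times2$ matrix algebra with semisimple diagonal entries, and is hereditary. Every nonzero map from an indecomposable summand of $M_0$ to one of $M_1$ is irreducible. Hence the valued quiver of $H$ is read off from the part of $\ZZ\Delta$ in heights $0$ and $1$, which is an orientation of $\Delta$. Thus $H$ is of Dynkin type. It remains to show that $M$ is a tilting $B$-module, since then $DM$ is a tilting $H$-module with $\End_H(DM)\cong B$ \cite[Section VIII.3]{SYII}.

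\textbf{(a)} \emph{$M$ is a partial tilting $B$-module.} The summands of $\tau M$ have negative height. So $\Hom_R(M,\tau M)=0$, and $\Ext^1_R(M,M)=0$ by the Auslander--Reiten formula. A minimal projective presentation of $M$ over $R$ gives an exact sequence
\[
0\longrightarrow\nu^{-1}\tau M\longrightarrow Q_1\longrightarrow Q_0\longrightarrow M\longrightarrow0 .
\]
The indecomposable summands of $Q_0$, and hence those of $Q_1$, have height $\le0$. Each of them either lies in $B$, or has height $\le-L$ and vanishes on $B$. The summands of $\nu^{-1}\tau M$ have height $<-L$, so they vanish on $B$ too. Restricting the sequence to $B$, we see that $M$ has projective dimension at most $1$ over $B$.

\textbf{(b)} \emph{An indecomposable $B$-module $X$ with $\Ext^1_B(X,M)=0=\Ext^1_B(M,X)$ is a summand of $M$.} Suppose that $h(X)\ge2$. By $(*)$ and Lemma \ref{height}(ii), $\Hom_R(Z,X)\neq0$ for an indecomposable $R$-module $Z$ of height $2$. It is not projective, since the support of $X$ lies in $B$. So $\tau Z$ is a summand of $M$. By $(*)$, $Z$ has no nonzero map to the projective cover of $X$. Therefore
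\[
\Ext^1_R(X,\tau Z)\cong D\underline{\Hom}_R(Z,X)=D\Hom_R(Z,X)\ne0,
\]
a contradiction. Dually, if $h(X)\le-1$, we find a noninjective $Z$ of height $-1$ with $\Hom_R(X,Z)\ne0$. Then $\tau^{-1}Z$ is a summand of $M$ and $\Ext^1_R(\tau^{-1}Z,X)\cong D\Hom_R(X,Z)\neq0$, again a contradiction. So $h(X)\in\{0,1\}$.

By (a) and Bongartz's lemma, $M$ is a summand of a tilting $B$-module. By (b), that module has no indecomposable summands other than those of $M$. Hence $M$ is tilting.
\end{proof}

\section{Short cycles over orbit algebras.}

We begin with the fixed point lemma.

\begin{lem}\label{fixed}
Let $T$ be an algebra of finite representation type such that, for objects $a$ and $b$, $T(a,b)\ne0$ implies $T(b,a)\ne0$. Let $\mathcal G$ be the graph on the objects of $T$ in which distinct $a$ and $b$ are adjacent when $T(a,b)\neq0$. Then every automorphism $\sigma$ of $\mathcal G$ sends some vertex to itself or to a neighbour.
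\end{lem}

\begin{proof}
The graph $\mathcal G$ is finite and connected. Suppose that $d=\min_a\dist(a,\sigma a)$ is at least $2$. Choose a path $a_0,a_1,\dots,a_d=\sigma a_0$ which realizes the minimum, and extend it to an infinite walk by $a_{i+d}=\sigma a_i$. Each segment of length $d$ is a shortest path, so $\dist(a_i,a_{i+2})=2$ for all $i$. Since $\mathcal G$ is finite, there are $i,j$ with $j-i\ge2$ and $\dist(a_i,a_j)\le1$. Take $j-i$ minimal. Then $j-i\geq3$, and $a_i\ne a_j$, for otherwise $j$ could be replaced by $j-1$. So $a_i,\dots,a_j$ is a cycle without chords having at least four vertices.

Let $C$ be the full subcategory of $T$ on these vertices. It is an algebra $eTe$ with $e$ idempotent, and so is of finite representation type. Let $a,b$ be neighbours on the cycle, in either order, and put $V=C(a,b)$. No vertex of the cycle is adjacent to both, so
\[
\rad^2C(a,b)=\rad C(b,b)\cdot V+V\cdot\rad C(a,a).
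\]
This is a proper subspace of $V$, because $V\ne0$ and the radicals are nilpotent. Hence the quiver of $C$ has arrows in both directions between any two neighbours. Every vertex of the separated quiver of $C/\rad^2C$ thus has at least two neighbours, and this quiver contains a cycle. But an algebra with radical square zero is of finite representation type only if its separated quiver is a disjoint union of Dynkin quivers \cite[Theorem X.2.6]{ARS}. This is a contradiction.
\end{proof}

\begin{prop}\label{criterion}
Let $g$ be an automorphism of $R$ with $N=s(g)>0$. Then $(g)$ is admissible, and $R/(g)$ has no short cycles if and only if $N>2L$.
\end{prop}

\begin{proof}
The group is admissible because $N>0$ and there are finitely many objects of each height. By Theorem \ref{cover}, a nonzero nonisomorphism $FX\to FY$, with $X$ and $Y$ indecomposable, has a component $X\to g^kY$ which is a nonzero nonisomorphism. Indeed, at most one $g^kY$ is isomorphic to $X$. Conversely, being exact and faithful, $F$ preserves nonzero nonisomorphisms. So $R/(g)$ has a short cycle if and only if there are indecomposable $R$-modules $X,Y$, an integer $k$, and nonzero nonisomorphisms
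\begin{equation}\label{lift}
X\longrightarrow Y\longrightarrow g^kX .
\end{equation}
If \eqref{lift} exists, then $0<kN\le2L$ by Lemma \ref{height}, and so $N\le2L$.

Now assume that $N\le2L$. The algebra $T=R/(\nu)$ is of finite representation type by Theorem \ref{cover}. By \eqref{dual}, $R(P,Q)\ne0$ implies $R(Q,\nu P)\ne0$, so Lemma \ref{fixed} applies to $T$. Since $g$ commutes with $\nu$ on objects, it induces an automorphism of the graph $\mathcal G$. We obtain an object $P$ and an integer $j$ with
\[
R(P,\nu^jgP)\ne0 .
\]
By Lemma \ref{height}, $0\le N+jL\le L$, and $N+jL=0$ forces $gP=\nu^{-j}P$. Recall also that $R(Q,\nu Q)\neq0$ for every object $Q$.

If $N\le L$, then either $j=0$, or $j=-1$ and $gP=\nu P$. In both cases $R(P,gP)\neq0$, and $P\to gP\to g^2P$ is a sequence \eqref{lift}.

If $L<N\le2L$, then either $j=-1$, or $j=-2$ and $gP=\nu^2P$. In both cases $R(\nu P,gP)\ne0$, and $P\to\nu P\to gP$ is a sequence \eqref{lift}.
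\end{proof}

\section{Selfinjective algebras without short cycles.}

Let $A$ be a nonsimple selfinjective algebra without short cycles. By the Happel--Liu and Riedtmann--Todorov theorems, $A$ is of finite representation type and there is a covering of valued translation quivers
\[
\pi\colon\ZZ\Delta\longrightarrow\ZZ\Delta/(\gamma)=\Gamma_A^s
\]
with $\Delta$ a Dynkin quiver. The automorphism $\gamma$ changes all heights by the same integer $N$. As $\Gamma_A^s$ is finite, $N\ne0$, and we may assume that $N>0$. The height induces a function $\bar h$ from the vertices of $\Gamma_A^s$ to $\ZZ/N\ZZ$. We extend it by $\bar h(P)=\bar h(\rad P)+1$, so that every arrow of $\Gamma_A$ raises $\bar h$ by $1$.

\begin{lem}\label{length}
Every nonzero path in $\Gamma_A$ has length at most $N$.
\end{lem}

\begin{proof}
For vertices $x,y$ of $\ZZ\Delta$, let $d(x,y)$ be the distance between their $\tau$-orbits in the tree $\Delta$, and put
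\[
\delta(x,y)=h(y)-h(x)-d(x,y).
\]
This integer is even. It increases by $0$ or $2$ when $y$ moves along an arrow, and by $2$ when $y$ is replaced by $\tau^{-1}y$. If $\delta(x,y)=0$, the shortest path in $\Delta$ between the two orbits gives a sectional path from $x$ to $y$. Its image in $\Gamma_A$ is sectional, because $\pi$ is injective on the vertices of a given height. Therefore:
\begin{itemize}
\item[$(**)$] If $\delta(x,y)=0$ and $x\ne y$, there is a nonzero nonisomorphism $\pi x\to\pi y$.
\end{itemize}

We first show that $\delta(x,\gamma x)=N-d(x,\gamma x)$ is positive for all $x$. It is never zero, by $(**)$ and the absence of short cycles. It depends only on the $\tau$-orbit of $x$, and changes by at most $2$ between adjacent orbits. Being even, it has constant sign. Finally, the automorphism of the finite tree $\Delta$ induced by $\gamma$ fixes a vertex or an edge, so $d(x,\gamma x)\le1\le N$ for some $x$. The sign is thus positive.

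Suppose that there is a nonzero path of length greater than $N$. Removing its end vertices if they are projective, we get a nonzero path of length $r\ge N-1$ with nonprojective ends. By \eqref{proj}, its nonprojective vertices lift to a sequence $x_0,\dots,x_t$ in $\ZZ\Delta$ in which each step is an arrow or an application of $\tau^{-1}$. We have $h(x_t)-h(x_0)=r$. Put $z=\gamma^{-1}x_t$. Then
\[
\delta(z,x_0)=N-r-d(z,x_0)\le1,\qquad \delta(z,x_t)=\delta(z,\gamma z)>0 .
\]
By evenness, $\delta(z,x_0)\le0$, and hence $\delta(z,x_i)=0$ for some $i<t$. The final part of our path gives a nonzero nonisomorphism $\pi x_i\to\pi x_t=\pi z$. If $x_i=z$, it is an endomorphism. Otherwise $(**)$ gives a nonzero nonisomorphism $\pi z\to\pi x_i$. In either case we have a short cycle, a contradiction.
\end{proof}

\begin{prop}\label{covering}
There are a selfinjective category $R$ of Dynkin type and an automorphism $g$ of $R$ such that $s(g)=N$ and $A\cong R/(g)$.
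\end{prop}

\begin{proof}
Let $X,Y$ be indecomposable $A$-modules with $\Hom_A(X,Y)\ne0$. The lengths of the nonzero paths from $X$ to $Y$ lie between $0$ and $N$, and are congruent to $\bar h(Y)-\bar h(X)$ modulo $N$. The values $0$ and $N$ cannot both occur, as $X$ has no nonzero noninvertible endomorphism. So all these paths have the same length $\ell(X,Y)$. If a composition $X\to Y\to Z$ is nonzero, expanding its noninvertible factors into compositions of irreducible maps shows that $\ell(X,Z)=\ell(X,Y)+\ell(Y,Z)$.

Put $\Hom^d(X,Y)=\Hom_A(X,Y)$ if this space is nonzero and $\ell(X,Y)=d$, and $\Hom^d(X,Y)=0$ otherwise. We have just seen that composition in $\mod A$ adds the degrees $d$. Hence we may define a locally bounded category $R$ as follows. Its objects are the pairs $(P,j)$, where $P$ is an object of $A$ and $j$ is an integer in the class $\bar h(P)$, and
\[
R\big((P,j),(Q,k)\big)=\Hom^{k-j}(P,Q).
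\]
Let $g$ be the automorphism which sends $(P,j)$ to $(P,j+N)$ and is the identity on the spaces $\Hom^d(P,Q)$. Then $(g)$ is admissible and $R/(g)=A$. By Theorem \ref{cover}, $R$ is selfinjective and locally representation-finite.

For a vertex $X$ of $\Gamma_A$ and an integer $k$ in the class $\bar h(X)$, define an $R$-module $X_k$ by $X_k(P,j)=\Hom^{k-j}(P,X)$. Then $FX_k\cong X$ and $gX_k=X_{k+N}$. By Theorem \ref{cover}(ii), the modules $X_k$ are precisely the vertices of $\Gamma_R$. Composition embeds $\Hom^{l-k}(X,Y)$ in $\Hom_R(X_k,Y_l)$. This embedding is bijective, since by Theorem \ref{cover}(i) both sides add up over $l$ to $\Hom_A(X,Y)$.

An arrow $X\to Y$ of $\Gamma_A$ has $\ell(X,Y)=1$, so its lifts to $\Gamma_R$ are the arrows $X_k\to Y_{k+1}$. Consequently $\tau(X_k)=(\tau X)_{k-2}$ for nonprojective $X$, and $x\mapsto(\pi x)_{h(x)}$ is an isomorphism $\ZZ\Delta\to\Gamma_R^s$ of valued translation quivers. Since $R$ has no simple projective module, it follows that $R$ is connected. Thus $R$ is of Dynkin type, with $h(X_k)=k$ and $s(g)=N$.
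\end{proof}

\section{Proof of the Theorem.}

Assume (i). By Proposition \ref{covering}, $A\cong R/(g)$ with $R$ of Dynkin type and $s(g)>0$. Proposition \ref{criterion} gives $s(g)>2L$. By Propositions \ref{isrep} and \ref{tilted}, we may identify $R$ with $\wB$ and $\nu$ with $\nu_{\wB}$, where $B$ is a tilted algebra of Dynkin type, in such a way that level $m$ consists of the objects with height in the interval $\big((m-1)L,\,mL\big]$. The automorphism $\varphi=g\nu^{-2}$ has $s(\varphi)>0$. So it lowers no level. It raises some level, because the heights of the objects $\varphi^kP$, $k\ge0$, are unbounded. Thus $\varphi$ is strictly positive, $g=\varphi\nu_{\wB}^2$, and (ii) holds.

Assume (ii). By Theorem \ref{rep}, $R=\wB$ is of Dynkin type, and we take $\nu=\nu_{\wB}$. We claim that $s(\varphi)>0$. Choose an object $P$, of level $m$ say, whose level is raised by $\varphi$. All the objects $\varphi^kP$, $k\ge1$, have level greater than $m$. Hence none equals $P$, and they are pairwise distinct. Since $h(e_{r,i})=h(e_{0,i})+rL$ and $L>0$, only finitely many objects have level greater than $m$ and height at most $h(P)$. So $h(\varphi^kP)>h(P)$ for some $k\geq1$, which proves the claim. Therefore $s(\varphi\nu^2)>2L$, and (i) follows from Proposition \ref{criterion}. \qed

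\end{document}
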